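# A short proof of anomalous electron trapping by magnetic fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bentosela, Cavalcanti, Exner and Zagrebnov showed that a planar electron with gyromagnetic factor $g>2$, in a nonzero compactly supported magnetic field of flux $F\ge0$, has at least $1+[F]$ bound states. We give a direct half-page proof. It writes the Hamiltonian as a difference of two nonnegative operators, the first of which annihilates the Aharonov–Casher functions. The same proof covers fields with tails, including integer and zero flux at any field strength. We also show that a finiteness condition used tacitly in the original proof cannot be dropped.

## 1. Introduction

### Setting

Identify $\mathbb R^2$ with $\mathbb C$, and write $\partial=\frac12(\partial_1-i\partial_2)$ and $\bar\partial=\frac12(\partial_1+i\partial_2)$. For a real, compactly supported $B\in L^1(\mathbb R^2)$ put

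$$
F=\frac1{2\pi}\int B,\qquad \phi(z)=\frac1{2\pi}\int B(y)\ln|z-y|\,d^2y,\qquad A=(-\partial_2\phi,\partial_1\phi),
$$

so that $\operatorname{curl}A=\Delta\phi=B$. Let

$$
\Pi=-i\nabla-A,\qquad D=\Pi_1+i\Pi_2=-2i\,e^{-\phi}\,\bar\partial\,e^{\phi}.
$$

Fix $g>2$ and set $\mu=\frac g2-1>0$. The Pauli operators are $H^\pm=\Pi^2\pm\frac g2B$. The standard relation $D^*D=\Pi^2-B$ gives

$$
H^-=\Pi^2-\tfrac g2B=D^*D-\mu B. \tag{1}
$$

As in [BCEZ], we understand $H^-$ through its quadratic form

$$
q[\psi]=\|D\psi\|^2-\mu\int B|\psi|^2. \tag{2}
$$

We take as its domain $Q$ all $\psi\in L^2$ with $D\psi\in L^2$ and $B|\psi|^2\in L^1$. Here $\bar\partial(e^\phi\psi)$ is a distributional derivative, as in [EV]. Speaking of the operator $H^-$ presupposes that $q$ is closed and bounded below. The operator $H^+$ is the complex conjugate of the operator $H^-$ belonging to the field $-B$.

Call $B$ *regular* if $B\in L^1\cap L^p$ for some $p>1$. In that case the operator theory is standard. The function $\phi$ is continuous, and $|A|^2$ and $B$ lie in $L^s+L^\infty$ for some $s>1$. Hence both expressions in (1) define the same closed semibounded form on $Q=H^1(\mathbb R^2)$. The negative spectrum is discrete because $B$ is form-compact relative to $\Pi^2\ge0$. Discreteness for general $B\in L^1$, which [BCEZ] take for granted, is checked in the Appendix.

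**Theorem 1** ([BCEZ, Theorem 1]). *Let $g>2$, and let $B\in L^1$ be nonzero and compactly supported, with $F\ge0$. Then $H^-$ has at least $1+[F]$ negative eigenvalues, counted with multiplicity. If $F=0$, then $H^+$ also has a negative eigenvalue. In the assertion about $H^\pm$ it is understood that*

$$
\int|B|\,e^{\pm2\phi}<\infty. \tag{3}
$$

Condition (3) is not stated in [BCEZ], but the proof there needs it. The integrals $\int Be^{\pm2\phi}$ are terms in the energies of its trial functions; see formula (3.2) there and the end of that proof. The condition is automatic for regular fields. It is also automatic whenever $B$ is form-bounded relative to the corresponding $g=2$ operator. Without it the statement is false (Section 5), so (3) gives up nothing that the original argument proves.

### Previous work

Trapping for $g>2$ was found in solvable models [BV, CFC] and then for radial fields of one sign [CC]. For general fields, [BEZ] gave a sufficient condition in terms of the integrals $\int B|\chi|^2$, where $\chi$ is an Aharonov–Casher function [AC].

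The main work in [BCEZ] is to prove that these integrals are positive even when $B$ changes sign. The argument is by contradiction. One cuts $\chi$ off with a Macdonald function and adds a perturbation $\varepsilon h\chi$, with $h$ adapted to $B$ and $\chi$. One then expands the energy into five terms and tunes two small parameters to contradict $D^*D+2B=DD^*\ge0$. A second variational estimate yields the eigenvalues.

Exner, Hirokawa and Ogurisu [EHO] follow the same scheme for fields with tails. They use a simpler cutoff and obtain one eigenvalue fewer at integer flux. I know of no other proof for general fields. The weak-coupling results for Pauli operators perturbed by a potential $V$ [W, FMV, Ba] either assume that $V$ has one sign or express the count through the signs of $\int V|\chi|^2$. For $V=B$, those signs are the point at issue.

### What is new

Eliminating $B$ between the two expressions in (1) gives

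$$
\boxed{\,H^-=\tfrac g2\,D^*D-\mu\,\Pi^2.\,} \tag{4}
$$

On an Aharonov–Casher function the first term vanishes and the second is manifestly negative. The sign of $B$ never enters. Thus the contradiction argument, the perturbation $h$, the five-term expansion and the second variational estimate are all unnecessary. We keep the Aharonov–Casher trial space of [BCEZ], and we replace the Macdonald function by the classical logarithmic cutoff.

Section 2 is the entire proof for regular fields. Section 3 justifies its one inequality for the remaining integrable fields. Sections 4 and 5 contain the extension to tails and the counterexample, neither of which is needed for Theorem 1.

## 2. Proof of Theorem 1

Choose a disc $U=\{|z|<R\}$ containing $\operatorname{supp}B$. Let $\mathcal P$ be the space of polynomials in $z$ of degree at most $[F]$, so that $\dim\mathcal P=1+[F]$. For $P\in\mathcal P$ put $\chi=Pe^{-\phi}$. Then $D\chi=0$. Also $\chi$ is bounded outside $U$, because $\phi=F\ln|z|+O(1)$ there.

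For $L>0$ define

$$
\eta(z)=\begin{cases}1,&|z|\le R,\\ 1-L^{-1}\ln(|z|/R),&R\le|z|\le Re^L,\\ 0,&|z|\ge Re^L.\end{cases}
$$

Then $\int|\nabla\eta|^2=2\pi/L$ and $D(\eta\chi)=-2i\chi\,\bar\partial\eta$. Hence $\eta\chi\in Q$, and

$$
T_L(P):=\|D(\eta\chi)\|^2=\int|\chi|^2|\nabla\eta|^2\le\frac{2\pi}{L}\sup_{|z|\ge R}|\chi|^2. \tag{5}
$$

Since $(\Pi_1+i\Pi_2)\chi=0$ and $(\Pi_1-i\Pi_2)\chi=-2i(P'-2P\partial\phi)e^{-\phi}$, the kinetic energy $\int_U|\Pi\chi|^2$ equals

$$
K(P):=2\int_U|P'-2P\,\partial\phi|^2e^{-2\phi}.
$$

Evaluate (4) on $\eta\chi$, and keep only the part of $\|\Pi(\eta\chi)\|^2$ that comes from $U$. This gives

$$
q[\eta\chi]\le\tfrac g2\,T_L(P)-\mu K(P). \tag{6}
$$

(If $B$ is not regular, see Section 3 for this inequality.)

The Hermitian form $K$ is positive definite. Indeed, if $K(P)=0$ and $P\ne0$, then $2\partial\phi=P'/P$ is holomorphic in $U$ away from finitely many points. Then $B=4\bar\partial\partial\phi=0$ almost everywhere in $U$, which is excluded.

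The space $\mathcal P$ is finite-dimensional, $K$ does not depend on $L$, and $T_L\to0$ by (5). So for large $L$ the right side of (6) is negative definite on $\mathcal P$. The map $P\mapsto\eta\chi$ is linear and injective. By the min–max principle, $H^-$ has at least $1+[F]$ negative eigenvalues.

If $F=0$, apply this result to $-B$ to obtain the assertion about $H^+$. ∎

## 3. Inequality (6) for singular fields

For $B\in L^1$ the potential $A$ need not be locally square integrable [EV], so we do not rely on (4). Instead we obtain (6) from one integration by parts of Caccioppoli type.

Let $P\neq0$, and put $u=\ln|P|-\phi$ and $w=e^{2u}=|\chi|^2$. Away from the zeros of $P$,

$$
-\Delta u=B,\qquad w|\nabla u|^2=|P'-2P\,\partial\phi|^2e^{-2\phi}.
$$

Fix $t>0$, and suppose first that $B$ is smooth. The vector field

$$
\frac{\eta^2w\,\nabla u}{1+tw}=\frac{\eta^2\,\nabla w}{2(1+tw)}
$$

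is Lipschitz and compactly supported, so its divergence has integral zero. With $X=\eta\sqrt w\,\nabla u/(1+tw)$ and $Y=\sqrt w\,\nabla\eta$, this says

$$
\int\frac{Bw}{1+tw}=\int\bigl(2|X|^2+2X\cdot Y\bigr).
$$

The last integrand equals $2|X|^2$ on $U$ and is at least $-|Y|^2$ elsewhere. Therefore

$$
\int\frac{Bw}{1+tw}\ \ge\ 2\int_U\frac{w|\nabla u|^2}{(1+tw)^2}-T_L(P). \tag{7}
$$

For general $B$, apply (7) to mollifications $B_n$, formed with radial kernels and supported in $U$. Then $B_n\to B$ in $L^1$. Since $\phi\in W^{1,1}_{\rm loc}$, we also have $\phi_n\to\phi$ and $\nabla\phi_n\to\nabla\phi$ almost everywhere.

The left side of (7) converges because $w/(1+tw)\le1/t$. The term $T_L(P)$ does not change, because $\phi_n=\phi$ outside $U$ for large $n$ by the mean value property. Fatou's lemma handles the remaining term. So (7) holds for $B$.

Now let $t\downarrow0$. Dominated convergence applies on the left by (3), and monotone convergence applies on the right. We obtain

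$$
\int B|\chi|^2\ge K(P)-T_L(P).
$$

In particular $K(P)<\infty$. Substituting this into $q[\eta\chi]=T_L(P)-\mu\int B|\chi|^2$ gives (6). ∎

## 4. The same proof covers fields with tails

**Corollary 2.** *The conclusions of Theorem 1 hold for every nonzero $B\in L^p_{\rm loc}$, $p>1$, with $F\ge0$ and $B(z)=O(|z|^{-2-\delta})$ at infinity for some $\delta>0$.*

*Proof.* Such a field is regular. For regular fields, Section 2 uses only two properties of $U$: that $B$ does not vanish almost everywhere in $U$, and that $\phi-F\ln|z|$ is bounded outside $U$. The first holds for large $R$. For the second, write

$$
\phi(z)-F\ln|z|=\frac1{2\pi}\int B(y)\ln\frac{|z-y|}{|z|}\,d^2y
$$

and let $|z|\ge1$ be large.

Where $|z-y|\ge|z|/2$, the logarithm has modulus at most $\ln(2+|y|)$, which is integrable against $|B|$. On the disc $|z-y|<|z|/2$ we have $|B(y)|\le C|z|^{-2-\delta}$, and the modulus of the logarithm has integral $C'|z|^2$. Both contributions are bounded. ∎

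These are the hypotheses on the field in [EHO, Theorem 3.1]. At integer flux, Corollary 2 gives one more eigenvalue than that theorem.

At zero flux, it removes the weak-field assumption from the existence statements in [BCEZ, Proposition 3] and [EHO, Theorem 4.3], though it does not give the accompanying energy estimates. For radial $B$ with $F=0$, the trial functions $\eta e^{\pm\phi}$ are radial. The s-wave bound states therefore persist at every field strength. For these fields, this answers the question in [BCEZ, Section 5, Remark (c)].

## 5. Condition (3) cannot be dropped

**Proposition 3.** *Let $c>\frac12$ and $r_0=e^{-2c}$. With $r=|z|$, put*

$$
B=\frac{c}{r^2\ln^2r}\quad(r<r_0),\qquad B=0\quad(r\ge r_0).
$$

*Then $B\in L^1$ and $F=\frac12$. If $2<g<2c+\frac1{2c}$, the form $q$ is closed and nonnegative, with domain $H^1(\mathbb R^2)$. In particular, $H^-$ has no negative eigenvalue.*

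*Proof.* The flux through the disc of radius $r$ is $\Phi(r)=c/|\ln r|$ for $r\le r_0$, and $\Phi(r)=\frac12$ for $r\ge r_0$. The potential $A$ is azimuthal, with magnitude $a=\Phi/r$. For $r<r_0$ we have $a^2=cB$, and elsewhere $a$ is bounded.

We first identify the domain. Every $\psi\in Q$ satisfies $a\psi\in L^2$, by the definition of $Q$. Every $\psi\in H^1$ satisfies $\|a\psi\|\le C\|\psi\|_{H^1}$, by the logarithmic Hardy inequality

$$
\int_{r<r_0}\frac{|\psi|^2}{r^2\ln^2r}\le C\|\psi\|_{H^1}^2.
$$

When $\psi$ and $a\psi$ are in $L^2$, the conditions $D\psi\in L^2$ and $\bar\partial\psi\in L^2$ are equivalent. The origin causes no difficulty here, since a point is removable for $L^2_{\rm loc}$ solutions of $\bar\partial f=h$ with $h\in L^1_{\rm loc}$. Thus $Q=H^1$, and $q$ is continuous in the $H^1$ norm.

Now take $\psi$ in the dense subspace $C_c^\infty(\mathbb R^2\setminus\{0\})$ and put $b=\int B|\psi|^2$. Since $0\le\Phi\le\frac12$, we have $|m-\Phi|\ge\Phi$ for every integer $m$. Expanding in angular Fourier modes gives

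$$
\|\Pi\psi\|^2\ge\|\partial_r\psi\|^2+\|a\psi\|^2. \tag{8}
$$

Radial integration by parts gives $b=-\int a\,\partial_r|\psi|^2\le2\|a\psi\|\,\|\partial_r\psi\|$. With $\kappa=1/(2c)<1$, we therefore have

$$
\kappa b\le\|\partial_r\psi\|^2+\kappa^2\|a\psi\|^2,\qquad (1-\kappa^2)\,cb\le(1-\kappa^2)\|a\psi\|^2.
$$

Adding these and using (8) gives $\bigl(c+\frac1{4c}\bigr)b\le\|\Pi\psi\|^2$. Inequality (8) also gives $\|\nabla\psi\|\le\|\Pi\psi\|+\|a\psi\|\le2\|\Pi\psi\|$. So, for some $\gamma>0$ independent of $\psi$,

$$
q[\psi]=\|\Pi\psi\|^2-\tfrac g2\,b\ge\gamma\|\nabla\psi\|^2.
$$

By density this holds on $H^1$. Hence $q$ is closed and nonnegative. ∎

Taking $c$ large gives a counterexample for any prescribed $g>2$. Moreover, $e^{-\phi}$ is a constant multiple of $|\ln r|^c$ near the origin, so $\int|B|e^{-\beta\phi}$ is finite exactly when $\beta c<1$. Taking $c$ close to $\frac12$ shows that the exponent $2$ in (3) cannot be lowered if the theorem is to hold for all $g>2$.

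## Appendix. Routine facts for $B\in L^1$ with compact support

**(a) $e^{|\phi|}\in L^s_{\rm loc}$ for every $s<\infty$.** This is the argument of Brezis and Merle [BM]. Write $B=B_1+B_2$, where both terms are compactly supported, $B_1$ is bounded, and $m:=\|B_2\|_1/2\pi<2/s$. The potential of $B_1$ is continuous. If $B_2\neq0$, Jensen's inequality shows that its potential satisfies

$$
e^{s|\phi_2(z)|}\le\int\bigl(|z-y|^{sm}+|z-y|^{-sm}\bigr)\frac{|B_2(y)|}{\|B_2\|_1}\,d^2y,
$$

and the right side is locally integrable. In particular $\chi\in L^2_{\rm loc}$, and $D$ is well defined and closed on its maximal domain.

**(b) If $q$ is closed and bounded below, then $\sigma_{\rm ess}(H^-)\subset[0,\infty)$.** Let $\lambda\in\sigma_{\rm ess}(H^-)$. Choose normalized $\psi_n\rightharpoonup0$ with $(H^--\lambda)\psi_n\to0$. By the closed graph theorem, $D:Q\to L^2$ is bounded for the form norm, so $\|D\psi_n\|$ is bounded.

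Take a real $\theta\in C_c^\infty$ with $\theta=1$ on $U$, and put $f_n=\theta e^\phi\psi_n$. By (a) with $s=6$, both $f_n$ and $\bar\partial f_n$ are bounded in $L^{3/2}$, and they have a fixed compact support. The Calderón–Zygmund inequality bounds $f_n$ in $W^{1,3/2}$, so $(f_n)$ is precompact in $L^3$ by Rellich's theorem. Since $e^{-\phi}\in L^6_{\rm loc}$, the sequence $\theta\psi_n$ is precompact in $L^2$ and hence tends to zero. As $\theta$ can equal $1$ on any given disc, $\psi_n\to0$ in $L^2_{\rm loc}$.

Finally put $\zeta=1-\theta$, which vanishes on $\operatorname{supp}B$. The product rule gives

$$
\operatorname{Re}\langle\zeta^2\psi_n,H^-\psi_n\rangle
=\operatorname{Re}\langle D(\zeta^2\psi_n),D\psi_n\rangle
=\|D(\zeta\psi_n)\|^2-\|\psi_n\nabla\zeta\|^2.
$$

The left side tends to $\lambda$ and the last term tends to zero. Hence $\lambda\ge0$. ∎

## References

[AC] Y. Aharonov, A. Casher, Ground state of a spin-1/2 charged particle in a two-dimensional magnetic field, *Phys. Rev. A* 19 (1979), 2461–2462.

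[Ba] M. Baur, Weak coupling asymptotics for the Pauli operator in two dimensions, arXiv:2409.17787.

[BCEZ] F. Bentosela, R. M. Cavalcanti, P. Exner, V. A. Zagrebnov, Anomalous electron trapping by localized magnetic fields, *J. Phys. A* 32 (1999), 3029–3039; arXiv:math-ph/9903030.

[BEZ] F. Bentosela, P. Exner, V. A. Zagrebnov, Anomalous electron trapping by magnetic flux tubes and electric current vortices, arXiv:math-ph/9810016.

[BM] H. Brezis, F. Merle, Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions, *Comm. Partial Differential Equations* 16 (1991), 1223–1253.

[BV] M. Bordag, S. Voropaev, Charged particle with magnetic moment in the Aharonov–Bohm potential, *J. Phys. A* 26 (1993), 7637–7649.

[CC] R. M. Cavalcanti, C. A. A. de Carvalho, Bound states of a spin-1/2 charged particle in a magnetic flux tube, arXiv:quant-ph/9805026.

[CFC] R. M. Cavalcanti, E. S. Fraga, C. A. A. de Carvalho, Electron localization by a magnetic vortex, *Phys. Rev. B* 56 (1997), 9243–9246.

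[EHO] P. Exner, M. Hirokawa, O. Ogurisu, Anomalous Pauli electron states for magnetic fields with tails, arXiv:math-ph/9909011.

[EV] L. Erdős, V. Vougalter, Pauli operator and Aharonov–Casher theorem for measure valued magnetic fields, *Comm. Math. Phys.* 225 (2002), 399–421; arXiv:math-ph/0109015.

[FMV] R. L. Frank, S. Morozov, S. Vugalter, Weakly coupled bound states of Pauli operators, arXiv:0903.5333.

[W] T. Weidl, Remarks on virtual bound states for semi-bounded operators, *Comm. Partial Differential Equations* 24 (1999), 25–60.
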